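\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{que}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[Weights along monomial curves]{Weights along monomial curves: sharp logarithmic conditions and the failure of the Hunt--Muckenhoupt--Wheeden and Bloom theorems}
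\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for which weights $w$ the Hilbert transform $H_\gamma$ along a monomial curve, its commutators, and the maximal operator $M_\gamma$ are bounded on $L^p(w)$.

For anisotropic Muckenhoupt weights on $\R^n$ we answer this up to one logarithm. The condition is that single scale averages along the curve be uniformly bounded after inserting the factor $(1+|\log(w(x)/w(y))|)^a$. For the $\BMO$ commutators of order $m\geq0$, the condition with $a=m$ is necessary and the condition with $a>m+1$ is sufficient. For $M_\gamma$, any $a>1/p$ suffices. For the parabola the thresholds $m+1$ and $1/p$ cannot be lowered.

Along the parabola, the Hunt--Muckenhoupt--Wheeden theorem fails in both directions for every $1<p<\infty$. The maximal operator can be bounded on $L^p(w)$ and on its dual while $H_\gamma$ is unbounded, and $H_\gamma$ can be bounded while $M_\gamma$ is unbounded. Bloom's two-weight commutator theorem fails as well.
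\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Main results}
Let $n\geq2$ and $1<p<\infty$. A monomial curve is given by
$\gamma(\pm t)=(\varsigma_1^\pm t^{\beta_1},\dots,\varsigma_n^\pm t^{\beta_n})$, $t\geq0$, where $0<\beta_1<\dots<\beta_n$ and $\varsigma^+\neq\varsigma^-$ are vectors of signs. This paper concerns the operators
\[
H_\gamma h(x)=\mathrm{p.v.}\int_\R h(x-\gamma(t))\frac{\ud t}{t},\qquad
M_\gamma h(x)=\sup_{r>0}\fint_{-r}^r|h(x-\gamma(t))|\ud t,
\]
and the commutators $C_b^0=H_\gamma$, $C_b^{m+1}=[b,C_b^m]$.

On the real line, the maximal operator and the Hilbert transform have the same weights, by the theorems of Muckenhoupt \cite{Mu} and Hunt, Muckenhoupt and Wheeden \cite{HMW}. Along a curve the two classes turn out to be incomparable. Below, $A_p^\gamma$ and $\BMO^\gamma$ are defined by the cubes adapted to $\gamma$.

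\begin{thm}\label{thm:HMW}
Let $\gamma(t)=(t,t^2)$ and $1<p<\infty$.
\begin{enumerate}
\item There is $w\in A_p^\gamma$ such that $M_\gamma$ and $M_{-\gamma}$ are bounded on both $L^p(w)$ and $L^{p'}(w^{1-p'})$, but $H_\gamma$ is not of restricted weak type $(p,p)$ with respect to $w$.
\item There is $w\in A_p^\gamma$ such that $H_\gamma$ is bounded on $L^p(w)$ but $M_\gamma$ is not.
\end{enumerate}
\end{thm}

The failure is only logarithmic. For $a\geq0$ and $k\in\Z$, put
\[
R_k^{w,a}h(x)=\int_{2^k\leq|t|<2^{k+1}}h(x-\gamma(t))\Big(1+\Big|\log\frac{w(x)}{w(x-\gamma(t))}\Big|\Big)^a\frac{\ud t}{|t|}.
\]
We write $w\in\cW_p^a(\gamma)$ if
\[
[w]_{\cW_p^a(\gamma)}:=\sup_{k\in\Z}\|R_k^{w,a}\|_{L^p(w)\to L^p(w)}<\infty.
\]
This condition involves one scale at a time and no cancellation. Its analogue for averages over cubes is equivalent to Muckenhoupt's condition, for every $a$.

\begin{thm}\label{thm:char}
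Let $\gamma:\R\to\R^n$ be a monomial curve, $w\in A_p^\gamma$, and $m\geq0$ an integer.
\begin{enumerate}
\item If $w\in\cW_p^a(\gamma)$ for some $a>m+1$, then $C_b^m$ is bounded on $L^p(w)$ for all $b\in\BMO^\gamma$. Conversely, if these operators are bounded, then $w\in\cW_p^m(\gamma)$.
\item If $w\in\cW_p^a(\gamma)$ for some $a>1/p$, then $M_\gamma$ is bounded on $L^p(w)$. Conversely, if $M_\gamma$ is bounded, then $w\in\cW_p^0(\gamma)$.
\end{enumerate}
\end{thm}

On the line, Bloom \cite{Bl} showed that $[b,H]:L^p(\mu)\to L^p(\lambda)$ is bounded whenever $H$ is bounded on both spaces and $b$ lies in $\BMO$ weighted by $\nu=(\mu/\lambda)^{1/p}$. This too is false along the parabola.

\begin{thm}\label{thm:Bloom}
Let $\gamma(t)=(t,t^2)$ and $1<p<\infty$. There are $\mu,\lambda\in A_p^\gamma$ and a bounded $b\in\BMO^\gamma_\nu$, where $\nu=(\mu/\lambda)^{1/p}$, with the following properties. The operators $M_\gamma$, $H_\gamma$ and all iterated commutators with $\BMO^\gamma$ symbols are bounded on $L^p(\mu)$ and on $L^p(\lambda)$. However, $[b,H_\gamma]$ is unbounded from $L^p(\mu)$ to $L^p(\lambda)$.
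\end{thm}

\subsection{Notation}
\begin{itemize}
\item Let $\rho(x)=\max_i|x_i|^{1/\beta_i}$, $|\beta|=\sum_i\beta_i$ and $2^{k\beta}x=(2^{k\beta_i}x_i)_i$. The $\gamma$-cubes are the sets $Q(z,r)=\{x:\rho(x-z)\leq r\}$. They define $A_p^\gamma$, the Hardy--Littlewood operator $\cM$, its variant $\cM_rg=(\cM|g|^r)^{1/r}$, the sharp maximal operator $\cM^\#$, and
\[
\|b\|_{\BMO_\nu^\gamma}=\sup_Q\frac1{\nu(Q)}\int_Q|b-\langle b\rangle_Q|,\qquad \BMO^\gamma=\BMO^\gamma_1.
\]
\item Weights are treated as measures, and boundedness is tested on $L_c^\infty$. We write $\|T\|_{p,w}$ for the operator norm on $L^p(w)$, and $\|T\|_p=\|T\|_{p,1}$. Thus $\|T\|_{p,w}=\|w^{1/p}Tw^{-1/p}\|_p$. This \emph{conjugation} multiplies the kernel by $(w(x)/w(y))^{1/p}$.
\item The single scale operators are
\[
H_kh(x)=\int_{2^k\leq|t|<2^{k+1}}h(x-\gamma(t))\frac{\ud t}t,\qquad R_k=R_k^{w,0}.
\]
We have $M_\gamma h\sim\sup_kR_k|h|$. The adjoints $H_k^*,R_k^*$ are the same operators for $-\gamma$. Hence $w\in\cW_p^a(\gamma)$ if and only if $w^{1-p'}\in\cW_{p'}^a(-\gamma)$.
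\item The positive constants $c,C$ may change from line to line.
\end{itemize}
We use the standard weighted theory of the homogeneous space $(\R^n,\rho,\mathrm dx)$; see e.g.\ \cite{ST,PS}. If $v\in A_p^\gamma$, the following hold with constants depending on $v$ only through $[v]_{A_p^\gamma}$.
\begin{itemize}
\item[(W1)] Calder\'on--Zygmund operators, $\cM$, and $\cM_r$ for some $r>1$ are bounded on $L^p(v)$.
\item[(W2)] $\|g\|_{L^p(v)}\lesssim\|\cM^\#g\|_{L^p(v)}$ for $g\in L_c^\infty$.
\item[(W3)] $\log v\in\BMO^\gamma$. For some $\eta>0$ we have $v^{1+\eta}\in A_p^\gamma$, and $ve^b\in A_p^\gamma$ for all real $b$ with $\|b\|_{\BMO^\gamma}\leq2\eta$.
\end{itemize}

\subsection{Main results in detail}
The unweighted commutator problem is well understood. Bongers, Guo, Li and Wick \cite{BGLW} proved that $b\in\BMO^\gamma$ is sufficient for boundedness. Necessity is due to Oikari \cite{Oi} and Li, Martikainen and Oikari \cite{LMO} in the plane, and to Li and Zeng \cite{LZ} in all dimensions. At the endpoint, Hu, Shi and Zhou \cite{HSZ} recently disproved the weak type $(1,1)$ of $H_\gamma$ for the parabola.

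Much less is known with weights. Cladek and Ou \cite{CO} used sparse domination to bound $H_\gamma$ for weights in certain intersections of Muckenhoupt and reverse H\"older classes. An older method interpolates single scale bounds for a power $w^s$, $s>1$, with unweighted Fourier decay. It goes back to Duoandikoetxea and Rubio de Francia \cite{DR}; see Watson \cite{Wa} for rough kernels and Duoandikoetxea and Vega \cite{DV} for spherical means. The corresponding characterization problem for spherical maximal operators is described as wide open in \cite{FRS}.

Both methods require a power of room. If $w^s\in\cW_p^0(\gamma)$ for some $s>1$, then $w\in\cW_p^a(\gamma)$ for every $a$, because $X^{1/p}(1+|\log X|)^a\lesssim1+X^{s/p}$. Theorem \ref{thm:char} reduces the room to a logarithm, and the next result shows that this much is needed.

\begin{thm}\label{thm:sharp}
Let $\gamma(t)=(t,t^2)$ and $1<p<\infty$.
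\begin{enumerate}
\item For each $m\geq0$ there is $w\in A_p^\gamma$ which belongs to $\cW_p^a(\gamma)\cap\cW_p^a(-\gamma)$ for all $a<m+1$, and for which $C^m_{\log w}$ is not of restricted weak type $(p,p)$.
\item There is $w\in A_p^\gamma$ which belongs to $\cW_p^a(\gamma)$ for all $a<1/p$, and for which $M_\gamma$ is unbounded on $L^p(w)$.
\item There is $w\in A_p^\gamma$ which belongs to no $\cW_p^a(\gamma)$ with $a>0$, and for which $H_\gamma$ is bounded on $L^p(w)$.
\end{enumerate}
\end{thm}

When all orders are considered together, Theorem \ref{thm:char} becomes an exact characterization.

\begin{cor}
Let $\gamma$ be a monomial curve and $w\in A_p^\gamma$. Then $C_b^m$ is bounded on $L^p(w)$ for all $m\geq0$ and all $b\in\BMO^\gamma$ if and only if $w\in\bigcap_{a\geq0}\cW_p^a(\gamma)$.
\end{cor}

The standing assumption $w\in A_p^\gamma$ follows from $w\in\cW_p^0(\gamma)$ when $\gamma$ is odd. For any curve, it follows from $w\in\cW_p^0(\gamma)\cap\cW_p^0(-\gamma)$; see Lemma \ref{lem:Ap}.

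Theorem \ref{thm:HMW}(1) also has an unweighted consequence. For the parabola, let $\mathcal N$ be any finite iterate of $M_\gamma+M_{-\gamma}+\cM$. Then the inequality
\[
|\langle H_\gamma h,g\rangle|\lesssim\int\mathcal Nh\cdot\mathcal Ng
\]
is false, since by H\"older's inequality it would bound $H_\gamma$ on $L^p(w)$ for the weight of that theorem. For the same weight, the Coifman--Fefferman type inequality $\|H_\gamma h\|_{L^p(w)}\lesssim\|\mathcal Nh\|_{L^p(w)}$ fails.

Oikari \cite{Oi} proved that $b\in\BMO_\nu^\gamma$ is necessary for the two-weight commutator bound in the plane, and asked for sufficiency results. Lerner, Lorist and Ombrosi \cite{LLO} obtained Bloom estimates for the relevant sparse forms under additional Muckenhoupt and reverse H\"older restrictions. Theorem \ref{thm:Bloom} shows that such restrictions cannot be replaced by one-weight boundedness.

The positive results combine the decomposition of \cite{DR}, the Cauchy integral method of \cite{CRW}, and a sharp function argument modelled on Seeger's multiplier theorem \cite{Se}. The counterexamples all come from one device, which turns a finite configuration of points and parabolas into a weight. We apply it to two configurations. The first is a generalized arithmetic progression adapted to the parabola; sums of points on a curved surface are also the basis of Cairo's counterexample \cite{Ca} to the Mizohata--Takeuchi conjecture. The second borrows the idea of placing mass in the gaps of a Cantor set from the two-weight examples on the line in \cite{LSU,RS}.

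\subsection{More research questions}
The following are not settled here.
\begin{que}
Does Theorem \ref{thm:char} hold at the endpoints $a=m+1$ and $a=1/p$?
\end{que}
\begin{que}
For curves contained in a half-space, can the assumption $w\in A_p^\gamma$ be dropped from Theorem \ref{thm:char}?
\end{que}
\begin{que}
Do the counterexamples exist for every monomial curve? Ours use the arithmetic of $t\mapsto t^2$.
\end{que}

\section{Sufficiency}
We prove the sufficiency half of Theorem \ref{thm:char} for an arbitrary set of scales, as this is needed in Section \ref{sec:weights}.

\begin{prop}\label{prop:suff}
Let $w\in A_p^\gamma$ and $\cK\subset\Z$, and suppose that $\|R_k^{w,a}\|_{p,w}\leq C_0$ for $k\in\cK$. If $a>m+1$, the $m$th commutator of $\sum_{k\in\cK}H_k$ with $b$ has norm $\lesssim\|b\|_{\BMO^\gamma}^m$ on $L^p(w)$. If $a>1/p$, then $h\mapsto\sup_{k\in\cK}R_k|h|$ is bounded on $L^p(w)$. The bounds depend on $w$ and $\cK$ only through $C_0$ and $[w]_{A_p^\gamma}$.
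\end{prop}

\subsection{Decomposition}
By van der Corput's lemma, the multipliers of $H_0$ and $R_0$ are $O(\rho(\xi)^{-c})$; see \cite{SW}. That of $H_0$ is also $O(\rho(\xi)^c)$. Hence $\sum_kH_k$ converges strongly on $L^2$, and by Fatou's lemma we may assume that $\cK$ is finite.

Fix $0\leq\phi\in C_c^\infty(Q(0,1))$ with integral one, and let $P_j$ be convolution with $2^{-j|\beta|}\phi(2^{-j\beta}\cdot)$. Let $T_k$ denote either $H_k$ for all $k$, or $R_k$ for all $k$. Strongly on $L^2$,
\begin{equation}\label{eq:dec}
T_k=T_kP_{k-1}+\sum_{L=1,2,4,\dots}S_k^L,\qquad S_k^L=T_k(P_{k-2L}-P_{k-L}).
\end{equation}
Fix $L$ and write $S_k=S_k^L$. Its kernel $K_k$ is supported in $Q(0,C2^k)$, has integral zero, and satisfies $\|K_k\|_{L^1}\lesssim1$ and
\begin{equation}\label{eq:ker}
|K_k|\lesssim2^{CL-k|\beta|},\qquad|K_k(x)-K_k(x')|\lesssim2^{CL-k|\beta|}\big(2^{-k}\rho(x-x')\big)^{\beta_1}.
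\end{equation}
The multiplier of $S_0$ is $O(\min\{\rho(\xi)^{-c},(2^{-L}\rho(\xi))^c\})$. So any finite sum $\sum\pm S_k$ has $L^2$ norm $O(2^{-cL})$. By the kernel bounds, its H\"ormander constant is $O(L)$. Interpolation, duality and Khintchine's inequality give, for $1<r<\infty$ and some $c=c_r>0$,
\begin{equation}\label{eq:unw}
\Big\|\sum_k\pm S_k\Big\|_r\lesssim2^{-cL},\qquad\big\|\sup_k|S_kh|\big\|_{L^r}\lesssim2^{-cL}\|h\|_{L^r}.
\end{equation}
The same statements hold for the adjoints $S_k^*$.

\subsection{One scale}
\begin{lem}\label{lem:one}
Let $w$ be as in Proposition \ref{prop:suff} and $\eta$ as in (W3). If $b$ is real, $\|b\|_{\BMO^\gamma}\leq\eta/L$ and $v=we^b$, then $\|S_k\|_{p,v}\lesssim L^{-a}$ for $k\in\cK$.
\end{lem}

\begin{proof}
By \eqref{eq:ker} and (W1) we may assume that $L$ is large. Put
\[
Y=b(x)-b(y),\qquad Z=\log\frac{w(x)}{w(y)},\qquad X=Y+Z.
\]
The conjugated kernel is $K_k(x-y)e^{X/p}$. Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\epsilon>0$, the Schwartz function $\psi(X)=e^{X/p}\chi(X-\epsilon L)$ satisfies $\|\widehat\psi\|_{L^1}\lesssim e^{\epsilon L/p}$. By Fourier inversion, the operator with kernel $K_k(x-y)\psi(X)$ is a superposition of the operators $v^{\ii\tau}S_kv^{-\ii\tau}$, $\tau\in\R$. By \eqref{eq:unw} its $L^p$ norm is $O(2^{-cL})$, once $\epsilon$ is fixed small enough.

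The rest of the kernel is dominated by $|K_k(x-y)|e^{X/p}1_{\{X>\epsilon L\}}$. Where $|Y|>C_2$, we have
\[
e^{X/p}\leq e^{-C_2L/p}\big(e^{(Z+2LY)/p}+e^{(Z-2LY)/p}\big).
\]
The weights $we^{\pm2Lb}$ lie uniformly in $A_p^\gamma$. By \eqref{eq:ker}, this region therefore contributes $O(2^{-L})$ for a large constant $C_2$.

Where $|Y|\leq C_2$, we have $e^{X/p}\lesssim e^{Z/p}$ and $Z>\epsilon L/2$. Dominate $|K_k|$ by the kernel of $R_k(P_{k-2L}+P_{k-L})$, and let $z$ be the intermediate variable of this composition. At least one of $\log(w(x)/w(z))$ and $\log(w(z)/w(y))$ exceeds $\epsilon L/4$. Restricting $R_k$ to the first event gives norm $O(L^{-a})$ on $L^p(w)$, by hypothesis. Restricting $P_j$ to the second gives norm $O(2^{-cL})$, since $w^{1+\eta}\in A_p^\gamma$. In each case the other factor is bounded on $L^p(w)$.
\end{proof}

\subsection{Summation of the scales}
\begin{lem}\label{lem:sum}
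Let $v\in A_p^\gamma$ and $\|S_k\|_{p,v}\leq B$ for $k\in\cK$. Then
\[
\Big\|\sum_{k\in\cK}S_k\Big\|_{p,v}\lesssim LB+2^{-cL},\qquad
\big\|\sup_{k\in\cK}|S_kh|\big\|_{L^p(v)}\lesssim(L^{1/p}B+2^{-cL})\|h\|_{L^p(v)}.
\]
\end{lem}

\begin{proof}
Fix a large integer $C_1$. It suffices to prove both estimates with the constant $B+2^{-cL}$ when $\cK$ lies in one residue class modulo $2C_1L$.

Let $g\in L_c^\infty$ and $G=\sum_{k\in\cK}S_kg_k$. Here either $g_k=g$ for all $k$, or $g_k=g1_{E_k}$ with disjoint sets $E_k$. For $r>1$ we claim that
\begin{equation}\label{eq:sharp}
\cM^\#G\lesssim\cM\big(\sup_k|S_kg_k|\big)+2^{-cL}\cM_rg.
\end{equation}
Take a cube $Q\ni x$ with radius in $[2^j,2^{j+1})$. On $Q$, the sum over $k\leq j$ depends only on the values of $g$ in a fixed dilate of $Q$. Its average is thus $O(2^{-cL}\cM_rg(x))$. In the first case this follows from the first bound in \eqref{eq:unw}, and in the second case from the dual of the maximal bound for $S_k^*$. At most one $k\in\cK$ lies in $(j,j+2C_1L]$, and it gives the first term of \eqref{eq:sharp}. For larger $k$, the oscillation of $S_kg_k$ on $Q$ is $O(2^{CL+(j-k)\beta_1}\cM g(x))$ by \eqref{eq:ker}. These sum to $O(2^{-L}\cM g(x))$, which proves \eqref{eq:sharp}.

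If $g_k=g1_{E_k}$, then (W1), (W2) and \eqref{eq:sharp} give
\[
\|G\|_{L^p(v)}\lesssim\Big(\sum_k\|S_kg_k\|^p_{L^p(v)}\Big)^{1/p}+2^{-cL}\|g\|_{L^p(v)}\leq(B+2^{-cL})\|g\|_{L^p(v)}.
\]
Applied to $S_k^*$ on $L^{p'}(v^{1-p'})$, this is the dual form of the maximal estimate.

For the other estimate we may assume $p\geq2$, by duality. Put $D_k=P_{k-C_1L}-P_{k+C_1L}$. The smoothness and the vanishing integral of $K_k$ give $|S_kg-S_kD_kg|\lesssim2^{-L}\cM g$. Every sum $\sum_{k\in\cK}\pm D_k$ has the form $\sum_jc_j(P_j-P_{j+1})$ with $|c_j|\leq1$, so it is a Calder\'on--Zygmund operator with uniform constants. Hence
\[
\sum_k\|S_kD_kg\|_{L^p(v)}^p\leq B^p\Big\|\Big(\sum_k|D_kg|^2\Big)^{1/2}\Big\|^p_{L^p(v)}\lesssim B^p\|g\|^p_{L^p(v)}.
\]
Now apply \eqref{eq:sharp} with $g_k=g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
Let $T_k=H_k$, $\|b\|_{\BMO^\gamma}=1$ and $S=\sum_{k\in\cK}S_k^L$. The $m$th commutator of $S$ equals
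\[
\frac{m!}{2\pi\ii}\oint_{|z|=\eta/(pL)}e^{zb}Se^{-zb}\frac{\ud z}{z^{m+1}}.
\]
Apply Lemmas \ref{lem:one} and \ref{lem:sum} with $v=we^{p\operatorname{Re}(zb)}$. They bound this commutator on $L^p(w)$ by $O(L^{m+1-a})$, which is summable over dyadic $L$. The remaining term $\sum_kH_kP_{k-1}$ from \eqref{eq:dec} is a Calder\'on--Zygmund operator. Its commutators are bounded by the same formula with $L=1$, together with (W1) and (W3).

For $T_k=R_k$ we have $R_kP_{k-1}|h|\lesssim\cM h$. The two lemmas bound the other terms of \eqref{eq:dec} by $\sum_LL^{1/p-a}<\infty$.
\end{proof}

\section{Necessity}
\begin{proof}[Proof of the necessity statements in Theorem \ref{thm:char}]
The statement for $M_\gamma$ is immediate. Suppose that $C_b^m$ is bounded on $L^p(w)$ for $b=\log w$. The two branches of $\gamma$ meet only at the origin. So there is $0\leq\psi\in C_c^\infty(\R^n)$ which equals $1$ on $\gamma([1,2])$ and vanishes near $\gamma((-\infty,0])$.

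Integrate the operators $e^{\ii\xi\cdot x}C_b^me^{-\ii\xi\cdot x}$ against the Fourier transform of $\psi(2^{-k\beta}\cdot)$, whose $L^1$ norm is independent of $k$. Writing $X=b(x)-b(x-\gamma(t))$, we find that
\[
h\mapsto\int_0^\infty\psi(\gamma(2^{-k}t))X^mh(x-\gamma(t))\frac{\ud t}t
\]
is bounded on $L^p(w)$, uniformly in $k$. The identity used here is clear for truncations of $H_\gamma$, and passes to the limit in $L^2$.

On the region $X\leq1$, the conjugated factor $e^{X/p}(1+|X|)^m$ is bounded. This region thus gives a bounded operator, both here and in $R_k^{w,m}$. Consequently the part with $X>1$ is bounded too. Its kernel is positive and dominates, up to a constant, the part of $R_k^{w,m}$ with $t>0$ and $X>1$. The branch $t<0$ is treated in the same way.
\end{proof}

\begin{lem}\label{lem:Ap}
If $w\in\cW_p^0(\gamma)\cap\cW_p^0(-\gamma)$, then $w\in A_p^\gamma$, with a bound depending only on the two characteristics.
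\end{lem}

\begin{proof}
For distinct $t_i\in(1,2)$, the vectors $\gamma'(t_1),\dots,\gamma'(t_n)$ are linearly independent. By the inverse function theorem, the kernel of $R_0^n$ dominates a positive multiple of the indicator of a ball. The kernel of $R_0^n(R_0^*)^n$ is therefore bounded below near the origin. After rescaling, the averaging operators over all $\gamma$-cubes are uniformly bounded on $L^p(w)$. This is the $A_p^\gamma$ condition.
\end{proof}

\section{Weights in the plane}\label{sec:weights}
From now on $\gamma(t)=(t,t^2)$ and $\rho(x)=\max(|x_1|,|x_2|^{1/2})$. The even polynomial
\[
\Pi(x)=x_2^2-x_1^4
\]
vanishes exactly on $\gamma(\R)\cup-\gamma(\R)$. The letter $R$ stands for either $R_k$ or $R_k^*$.

\subsection{Outline}
Given finite sets $E$ and $F$, we build a weight which is very small near the points of $E$ and very large near the points of $F$. Each of these features is harmless on its own. Their interaction along the parabola is described by a finite matrix.

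\begin{defn}
Let $0<\theta<1$ and let $q$ be a large integer. A \emph{$(q,\theta)$-configuration} consists of sets $E,F\subset q^{-1}\Z^2\cap[-q,q]^2$ and masses $\omega_z\in[q^{-1},q^{-\theta}]$, $z\in E\cup F$, such that $|f_1-e_1|\geq1/2$ for all $e\in E$ and $f\in F$.

A pair $(f,e)$ is an \emph{edge} if $f-e\in\gamma(\R)$. Put
\[
\mathfrak m(f,e)=\omega_f^{1/p}\omega_e^{1/p'}|f_1-e_1|^{-2}.
\]
Restrict this matrix to the pairs with $\Pi(f-e)=0$ and $2^k\leq|f_1-e_1|<2^{k+1}$, take its norm from $\ell^p(E)$ to $\ell^p(F)$, and let $\mathfrak a$ be the supremum of these norms over $k$.
\end{defn}

In this section, implicit constants depend only on $p$, $\theta$ and, where it occurs, $a$. Note that $\#E,\#F\lesssim q^4$.

\subsection{Auxiliary functions}
We use the following standard fact. If $P$ is a polynomial of degree at most four, $\|P\|$ is its largest coefficient in modulus, and $0<\tau<1/4$, then
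\begin{equation}\label{eq:poly}
\int_{1\leq|t|\leq2}|P(t)|^{-\tau}\ud t\lesssim_\tau\|P\|^{-\tau}.
\end{equation}
Our basic profile is
\[
U=\rho^{-25/16}|\Pi|^{-1/8}.
\]
It is homogeneous of degree $-33/16<-2$, so it decays fast enough to be integrated along steep arcs. Its singularity on the parabolas lets it control its own averages nevertheless.

\begin{lem}\label{lem:prof}
Let $0\leq\alpha<2$, $1\leq s\leq32/31$ and $0<\varrho\leq2^k/10$. Then
\begin{gather}
R(\rho^{-\alpha})\lesssim_\alpha(2^k+\rho)^{-\alpha},\qquad R(U^s)\lesssim\big((2^k+\rho)^{-25/16}|\Pi|^{-1/8}\big)^s,\label{eq:prof1}\\
R(1_{\{\rho\leq\varrho\}})\lesssim4^{-k}\varrho^2,\qquad R(U1_{\{\varrho<\rho\leq2^k/10\}})\lesssim4^{-k}\varrho^{-1/16}.\label{eq:prof2}
\end{gather}
\end{lem}

\begin{proof}
By scaling and symmetry, take $R=R_0$. Put $y(t)=x-\gamma(t)$. The first bound is clear when $\rho(x)$ is large, and otherwise follows from $\rho(y(t))\geq|x_2-t^2|^{1/2}$.

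For $\varrho\leq1/10$, the set $I$ of $1\leq|t|\leq2$ with $\rho(y(t))\leq\varrho$ is an interval of length $O(\varrho^2)$. On $I$, the two factors $y_2\pm y_1^2$ of $\Pi(y)$ have derivatives $-2t\mp2y_1$, which have modulus at least $1$. The Cauchy--Schwarz inequality gives $\int_I|\Pi(y(t))|^{-s/8}\ud t\lesssim\varrho^{2-s/2}$. Hence
\[
R(U^s1_{\{\varrho/2<\rho\leq\varrho\}})\lesssim\varrho^{2-33s/16}.
\]
Summing over dyadic shells with $s=1$ proves \eqref{eq:prof2}.

Since $\Pi(\gamma(t))=0$, the set $I$ is empty unless $\rho(x)\lesssim1$ and $|\Pi(x)|\lesssim\varrho$. So the shells with $\varrho\leq1/10$ contribute to $R(U^s)(x)$ only when $\rho(x)\lesssim1$, and then at most
\[
C|\Pi(x)|^{2-33s/16}\lesssim|\Pi(x)|^{-s/8},
\]
because $31s/16\leq2$. For the remaining $t$ we have $\rho(y(t))\gtrsim1+\rho(x)$. There we apply \eqref{eq:poly} to $\Pi(y(t))$, whose constant coefficient is $\Pi(x)$.
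\end{proof}

\subsection{The weight}
Let $J$ be a large constant depending on $p$ and $\theta$. Set
\[
\delta=q^{-J},\qquad r=q^{-\theta/8},\qquad\alpha=2-\frac\theta{4J},\qquad\kappa_z=\omega_z\delta^{-2},
\]
so that $\delta^{\alpha-2}=q^{\theta/4}$. In error terms of the form $q^C\delta^c$ below, the exponents $C,c$ do not depend on $J$. Such terms are therefore $O(1/q)$ when $J$ is large. Define
\[
\widetilde V=\min\{1,(\delta/\rho)^\alpha,\delta^{33/16}U\}\,(1+\rho/r)^{-48/\theta},\qquad V=\widetilde V1_{Q(0,1/100)}.
\]
With $V_z=V(\cdot-z)$, put
\begin{equation}\label{eq:w}
\sigma_1=\sum_{e\in E}\kappa_eV_e,\quad\lambda_1=\sum_{f\in F}\kappa_fV_f,\quad\sigma=1+\sigma_1,\quad\lambda=1+\lambda_1,\quad w=\lambda\sigma^{1-p}.
\end{equation}
The functions $\sigma_1$ and $\lambda_1$ have disjoint supports. We have $w=1$ outside $Q(0,2q)$, and $|\log w|\lesssim\log q$.

\begin{lem}[Small scales]\label{lem:small}
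There is $s>1$ such that $\|R\|_{p,w^s}\lesssim1$ whenever $2^k\leq r$.
\end{lem}

\begin{proof}
Choose $1<s\leq32/31$ with $\alpha s<2$. Translation by $\pm\gamma(t)$ with $|t|\leq2r$ changes $1+\rho/r$ by a bounded factor. So \eqref{eq:prof1} gives $R(\widetilde V^s)\lesssim\widetilde V^s$. Outside $Q(0,1/100)$ we have $\kappa_z\widetilde V\lesssim q^{-6}$. Hence replacing $V$ by $\widetilde V$ changes $\sigma$ and $\lambda$ by bounded factors. Minkowski's inequality now yields $R(\sigma^s)\lesssim\sigma^s$ and $R^*(\lambda^s)\lesssim\lambda^s$. By H\"older's inequality,
\[
\int|Rh|^pw^s\leq\int R(|h|^p\sigma^{s(1-p)})\,(R\sigma^s)^{p-1}\sigma^{s(1-p)}\lambda^s\lesssim\int|h|^pw^s.\qedhere
\]
\end{proof}

\begin{lem}[Large scales]\label{lem:large}
For $R=R_k$ and for $R=R_k^*$,
\[
\sum_{2^k>r}\big(\|R\sigma_1^{1/p'}\|_p+\|\lambda_1^{1/p}R\|_p\big)\lesssim q^{-c}.
\]
\end{lem}

\begin{proof}
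By duality it is enough to treat the first term. H\"older's inequality gives
\begin{equation}\label{eq:schur}
\|R\sigma_1^{1/p'}\|_p^p\leq\sup_yR^*\big((R\sigma_1)^{p-1}\big)(y).
\end{equation}
For $2^k>r$, the bounds \eqref{eq:prof1} imply
\begin{equation}\label{eq:two}
\kappa_eRV_e(x)\lesssim\min\big\{q^{-\theta/2},\ q\delta^{1/16}|\Pi(x-e)|^{-1/8}\big\}.
\end{equation}
Fix $y$. At most one $e\in E$ has $|y-e|<1/(2q)$. Its contribution to \eqref{eq:schur} is $O(q^{-\theta(p-1)/2})$.

For any other $e$, put $z=\pm(y-e)$ and note that
\[
\Pi(z+\gamma(t))=(z_2-z_1^2-2z_1t)(2t^2+2z_1t+z_2+z_1^2).
\]
The linear factor has a coefficient of size $\gtrsim1/q$, and hence so does the product. After the rescaling $t\to2^kt$, some coefficient is still $\gtrsim r^4/q\geq q^{-2}$. Let $\vartheta=\min(1,p-1)$. By \eqref{eq:two},
\[
(\kappa_eRV_e)^{p-1}\lesssim\big(q\delta^{1/16}|\Pi(\cdot-e)|^{-1/8}\big)^\vartheta.
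\]
By \eqref{eq:poly}, all these $e$ together contribute $O(q^C\delta^{\vartheta/16})$.

Thus each term of the sum is $O(q^{-c})$. For $k\geq0$, the first bound in \eqref{eq:prof1} also gives $R\sigma_1\lesssim q^42^{-k}$. So all but $O(\log q)$ of the terms form a negligible geometric tail.
\end{proof}

It remains to understand the interaction between $E$ and $F$. To an operator $T$ we associate the operator matrix
\[
\mathbf T=\big((\kappa_fV_f)^{1/p}\,T\,(\kappa_eV_e)^{1/p'}\big)_{f,e}:\ \ell^p(E;L^p)\to\ell^p(F;L^p).
\]

\begin{lem}\label{lem:matrix}
Let $T$ be $R_k$, $R_k^*$ or $H_\gamma$.
\begin{enumerate}
\item $\|\lambda_1^{1/p}T\sigma_1^{1/p'}\|_p\leq\|\mathbf T\|$.
\item The $(f,e)$ entry has norm $O(\mathfrak m(f,e))$. For $T=R_k,R_k^*$ it vanishes unless $2^k\sim|f_1-e_1|$. If $\Lambda\geq1$ and $V$ is replaced on both sides by $V1_{Q(0,\Lambda\delta)}$, the entry changes by $O(\Lambda^{-c}\mathfrak m(f,e))$.
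\item The entries with $\Pi(f-e)\neq0$ contribute $O(1/q)$ to $\|\mathbf T\|$. For $T=H_\gamma$, the same holds for all the non-edges.
\end{enumerate}
\end{lem}

\begin{proof}
Given $h$, put $h_e=(\kappa_eV_e/\sigma_1)^{1/p}h$ where $\sigma_1>0$, and $h_e=0$ elsewhere. Then $\sum_e\|h_e\|_{L^p}^p\leq\|h\|_{L^p}^p$ and $\sum_e(\kappa_eV_e)^{1/p'}h_e=\sigma_1^{1/p'}h$. This proves (1).

By the support of $V$, an entry for $R$ vanishes unless $2^k\sim|f_1-e_1|$ and $2^k\geq1/4$. For such $k$, \eqref{eq:prof2} gives
\[
RV\lesssim4^{-k}\delta^2,\qquad R(V1_{\{\rho>\Lambda\delta\}})\lesssim4^{-k}\delta^2\Lambda^{-1/16}.
\]
For nonnegative $V',V''$, H\"older's inequality gives
\[
\|(V')^{1/p}R(V'')^{1/p'}\|_p\leq\|R^*V'\|_{L^\infty}^{1/p}\|RV''\|_{L^\infty}^{1/p'}.
\]
This proves (2) for $R$. An entry for $H_\gamma$ is dominated by $O(1)$ entries for $R_k$.

Suppose that $x\in Q(f,\delta^{1/2})$, $y\in Q(e,\delta^{1/2})$ and $\Pi(x-y)=0$. Then $|\Pi(f-e)|\lesssim q^3\delta^{1/2}$. Since $\Pi(f-e)\in q^{-4}\Z$, it must vanish. If moreover $x-y\in\gamma(\R)$, then $f_2-e_2>0$, so $(f,e)$ is an edge. Now (3) follows from (2) with $\Lambda=\delta^{-1/2}$, as there are $O(q^8)$ entries.
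\end{proof}

\begin{prop}\label{prop:real}
For every $a\geq0$, the weight \eqref{eq:w} satisfies
\[
[w]_{\cW_p^a(\gamma)}+[w]_{\cW_p^a(-\gamma)}\lesssim1+\mathfrak a(\log q)^a.
\]
If $\mathfrak a\lesssim1$, then $\|H_\gamma\|_{p,w}\lesssim1+\|\mathbf H_\gamma\|$.
\end{prop}

\begin{proof}
Let $X=w(x)/w(y)$. We must bound $R$ on $L^p$ after multiplying its kernel by $X^{1/p}(1+|\log X|)^a$. For $2^k\leq r$, dominate this factor by $C(1+X^{s/p})$ and use Lemma \ref{lem:small}.

For $2^k>r$, note that $X^{1/p}\leq\lambda(x)^{1/p}\sigma(y)^{1/p'}\leq1+G$, where
\[
G=\lambda_1(x)^{1/p}+\sigma_1(y)^{1/p'}+\lambda_1(x)^{1/p}\sigma_1(y)^{1/p'}.
\]
Separating the cases $G\leq1$ and $G>1$, we see that the factor is $O(1+(\log q)^aG)$. By Lemmas \ref{lem:large} and \ref{lem:matrix}, the operator $R$ with its kernel multiplied by $G$ has norm $O(q^{-c}+\mathfrak a)$. This proves the first claim.

Suppose $\mathfrak a\lesssim1$. Then $[w]_{A_p^\gamma}\lesssim1$ by Lemma \ref{lem:Ap}. Lemma \ref{lem:small} and Proposition \ref{prop:suff} with $a=2$ bound $\sum_{2^k\leq r}H_k$ on $L^p(w)$. Let $H'=\sum_{2^k>r}H_k$. Since $w^{1/p}\leq1+\lambda_1^{1/p}$ and $w^{-1/p}\leq1+\sigma_1^{1/p'}$,
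\[
\|H'\|_{p,w}\leq\|H'\|_p+\|H'\sigma_1^{1/p'}\|_p+\|\lambda_1^{1/p}H'\|_p+\|\lambda_1^{1/p}H'\sigma_1^{1/p'}\|_p.
\]
The first term is bounded by Proposition \ref{prop:suff} for the weight $1$, and the next two by Lemma \ref{lem:large}. In the last term we may replace $H'$ by $H_\gamma$, since small scales do not connect the two supports. Lemma \ref{lem:matrix}(1) finishes the proof.
\end{proof}

Lower bounds will be obtained by testing on
\[
E^*=\bigcup_{e\in E}Q(e,\delta),\qquad F^*=\bigcup_{f\in F}Q(f,\delta/2).
\]
These are disjoint unions.

\begin{lem}\label{lem:test}
We have $w\lesssim\kappa_e^{1-p}$ on $Q(e,\delta)$ and $w\gtrsim\kappa_f$ on $Q(f,\delta/2)$. In particular, $\log(w(x)/w(y))\gtrsim\log q$ for $x\in F^*$ and $y\in E^*$.

For $x\in Q(f,\delta/2)$, the set $\{t:x-\gamma(t)\in Q(e,\delta)\}$ is empty unless $(f,e)$ is an edge. For an edge, it lies within $2\delta$ of $t_0=f_1-e_1$ and has measure $\gtrsim\delta^2/|t_0|$.
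\end{lem}

\begin{proof}
Since $U\geq\rho^{-33/16}$, we have $V\sim1$ on $Q(0,\delta)$. Together with $\kappa_z\geq q$, this gives the first assertions. Emptiness for non-edges was shown in the proof of Lemma \ref{lem:matrix}. For an edge,
\[
x-\gamma(t_0+u)-e=x-f-(u,2t_0u+u^2).
\]
This lies in $Q(0,\delta)$ if $|u|\leq\delta^2/(10|t_0|)$, and only if $|u|\leq2\delta$.
\end{proof}

\subsection{Gluing}
\begin{lem}\label{lem:glue}
Let $w_j$, $j\geq1$, be weights, each bounded above and below and equal to $1$ outside some $Q(0,\ell_j)$. If the points $z_j$ are sufficiently far apart, then $w=\prod_jw_j(\cdot-z_j)$ satisfies, for all $a\geq0$,
\[
[w]_{\cW_p^a(\pm\gamma)}\lesssim1+\sup_j[w_j]_{\cW_p^a(\pm\gamma)},\qquad\|H_\gamma\|_{p,w}\lesssim1+\sup_j\|H_\gamma\|_{p,w_j}.
\]
\end{lem}

\begin{proof}
Let $\Omega_j=Q(z_j,\ell_j)$ and $C_j=\max_{i,i'\leq j}\sup w_i/\inf w_{i'}$. We choose radii $\varrho_j\geq2\ell_j$ below, and require the cubes $B_j=Q(z_j,\varrho_j)$ to be disjoint. Split each kernel into three parts.

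The part on $\bigcup_jB_j\times B_j$ is a direct sum and is controlled by the supremum in the statement. Off this set, the part where $x,y\notin\bigcup_j\Omega_j$ is controlled by the unweighted norm.

For any other pair, let $j$ be the largest index such that $x$ or $y$ lies in $\Omega_j$. The other point is outside $B_j$, so $\rho(x-y)\geq\varrho_j/2$. Also $w(x)/w(y)\leq C_j$. Schur's test gives $\|1_{\Omega_j}R\|_p+\|R1_{\Omega_j}\|_p\lesssim(\ell_j2^{-k})^c$. The third part therefore has norm $\lesssim\sum_jC_j(\ell_j/\varrho_j)^c$, which is at most $1$ for suitable $\varrho_j$.
\end{proof}

We apply this to weights \eqref{eq:w} with $\ell_j=2q_j$. The glued weight agrees with $w_j(\cdot-z_j)$ on the translates of $E^*$ and $F^*$. So all lower bounds obtained by testing survive the gluing. If the numbers $\mathfrak a$ stay bounded, the glued weight is in $A_p^\gamma$ by Lemma \ref{lem:Ap}.

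\section{An unbounded Hilbert transform}
An edge of length $t$ contributes about $\delta^2t^{-2}$ to $H_\gamma1_{E^*}$. For many scales to contribute equally, the number of edges of length about $2^k$ at each point must grow like $4^k$. The edges must also point in the same direction, to prevent cancellation. We achieve both by forcing $t$ to be essentially a sum of four squares.

\subsection{Geometry}
Let $N$ be a large integer, $\tau_j=N^{-3(2^j-1)}$ for $0\leq j\leq5$, and $q=N^{186}$. The products $\tau_i\tau_j$, $i\leq j$, are distinct powers of $N^{-3}$ and lie in $q^{-1}\Z$. Hence
\begin{equation}\label{eq:digits}
\begin{gathered}
\text{neither the $\tau_j$ nor the $\tau_i\tau_j$, $i\leq j$, satisfy a nontrivial}\\
\text{linear relation with integer coefficients of size $O(N^2)$.}
\end{gathered}
\end{equation}
For $\mathbf u=(u_0,\dots,u_5)\in\Z^6$ and a symmetric integer matrix $\mathbf z=(z_{ij})_{i,j=0}^5$, put
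\[
\Phi(\mathbf u,\mathbf z)=\Big(\sum_ju_j\tau_j,\ \sum_{i,j}z_{ij}\tau_i\tau_j\Big).
\]
Thus $\gamma(\sum_ju_j\tau_j)=\Phi(\mathbf u,\mathbf u\mathbf u^{\mathsf T})$. For $\iota\in\{0,1\}$, let $\mathcal G_\iota(\ell)$ consist of the pairs $(\mathbf u,\mathbf z)$ such that
\begin{gather*}
u_0=\iota+2(z_{11}+z_{22}+z_{33}+z_{44}),\qquad z_{00}\equiv\iota\pmod4,\\
|u_j|\leq\ell\ \text{ for all }j,\qquad|z_{ij}|\leq\ell^2\ \text{ for }(i,j)\neq(1,1).
\end{gather*}
The entry $z_{11}$ is determined by the others and is $O(\ell^2)$. Define
\[
E=\Phi(\mathcal G_0(2N)),\qquad F=\Phi(\mathcal G_1(N)),\qquad\omega_z=\epsilon/N,
\]
where $N^{-1}\leq\epsilon\leq1$. By \eqref{eq:digits}, $\Phi$ is injective on these sets, so $\#E\sim\#F$. The first coordinates of $E$ lie within $O(N^{-2})$ of even integers, and those of $F$ within $O(N^{-2})$ of odd integers. So this is a $(q,1/186)$-configuration.

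\begin{lem}\label{lem:conf1}
We have $\mathfrak a\lesssim\epsilon$. Every edge satisfies $f_1>e_1$, and for each $f\in F$,
\[
\sum_{e:\ (f,e)\text{ is an edge}}(f_1-e_1)^{-2}\gtrsim N\log N.
\]
\end{lem}

\begin{proof}
Every difference $f-e$ equals $\Phi(\mathbf u,\mathbf z)$ for some $(\mathbf u,\mathbf z)\in\mathcal G_1(3N)$. By \eqref{eq:digits}, $\Pi(f-e)=0$ forces $\mathbf z=\pm\mathbf u\mathbf u^{\mathsf T}$. The minus sign is impossible, since $u_0$ is odd and $z_{00}\equiv1\pmod4$. Therefore
\begin{equation}\label{eq:four}
u_0=1+2(u_1^2+u_2^2+u_3^2+u_4^2),
\end{equation}
and $f_1-e_1=u_0+O(N^{-2})>0$. There are $O(4^kN)$ solutions of \eqref{eq:four} with $u_0\sim2^k$ and $|u_5|\leq3N$. This bounds the number of nonzero entries in each row and column at scale $2^k$. Each entry is $O(4^{-k}\epsilon/N)$, so $\mathfrak a\lesssim\epsilon$.

Conversely, suppose \eqref{eq:four} holds with $u_0\leq N$ and $|u_5|\leq N$. Then $(\mathbf u,\mathbf u\mathbf u^{\mathsf T})\in\mathcal G_1(N)$. Since $\mathcal G_1(N)-\mathcal G_1(N)\subset\mathcal G_0(2N)$, we get $f-\gamma(\sum_ju_j\tau_j)\in E$ for every $f\in F$. The sum in the statement is thus at least a constant times
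\[
N\sum_{\mathbf v\in\Z^4,\ 1+2|\mathbf v|^2\leq N}(1+|\mathbf v|^2)^{-2}\sim N\log N.\qedhere
\]
\end{proof}

\subsection{Consequences}
Let $w$ be the weight \eqref{eq:w} of this configuration, and $\kappa=\epsilon N^{-1}\delta^{-2}$. Lemmas \ref{lem:test} and \ref{lem:conf1} give
\begin{equation}\label{eq:low1}
C^m_{\log w}1_{E^*}\gtrsim\delta^2N(\log N)^{m+1}\ \text{ on }F^*,\qquad w(F^*)\gtrsim\kappa^pw(E^*).
\end{equation}
Indeed, for $x\in F^*$ the integrand in $t$ is nonnegative.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Take $\epsilon=(\log N)^{-m-1}\log\log N$. By Proposition \ref{prop:real}, the characteristics $[w]_{\cW_p^a(\pm\gamma)}$ are bounded uniformly in $N$ for each $a<m+1$. By \eqref{eq:low1}, the restricted weak type norm of $C^m_{\log w}$ is at least a constant times
\[
\kappa\delta^2N(\log N)^{m+1}=\log\log N.
\]
Glue these weights by Lemma \ref{lem:glue}.
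\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HMW}(1)]
Take the weight of Theorem \ref{thm:sharp}(1) with $m=0$, and fix $a$ with $\max(1/p,1/p')<a<1$. Then $w\in\cW_p^a(\pm\gamma)$ and $w^{1-p'}\in\cW_{p'}^a(\pm\gamma)$. Theorem \ref{thm:char}(2) gives all four maximal estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bloom}]
Take $\epsilon=1$, and denote the factors $\sigma^{1-p}$ and $\lambda$ in \eqref{eq:w} by $\mu_N$ and $\lambda_N$. They are the weights of the configurations $(E,\emptyset)$ and $(\emptyset,F)$, for which $\mathfrak a=0$. Glue the two sequences, using the same points $z_j\in2\Z\times\{0\}$, to obtain $\mu$ and $\lambda$. Both lie in $A_p^\gamma$ and in every $\cW_p^a(\gamma)$. Theorem \ref{thm:char} gives the one-weight claims.

Let $b$ be the indicator of $\{x:\dist(x_1,2\Z)>1/2\}$. We have $\nu=1$ wherever $\dist(x_1,\Z)>1/50$. If $b$ is not constant on a cube $Q$, the horizontal side of $Q$ contains a point of $\Z+1/2$. Then $\nu(Q)\gtrsim|Q|$. Thus $b\in\BMO_\nu^\gamma$.

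Finally, $b=0$ on $E^*$ and $b=1$ on $F^*$, so $[b,H_\gamma]1_{E^*}=H_\gamma1_{E^*}$ on $F^*$. Also $\mu_N=w$ on $E^*$ and $\lambda_N=w$ on $F^*$. By \eqref{eq:low1}, the two-weight norm is $\gtrsim\log N$ for every $N$ in the sequence.
\end{proof}

\section{An unbounded maximal operator}
We now arrange that different scales act on disjoint parts of $F$. Their contributions then add up for $M_\gamma$. For $H_\gamma$, the cancellation between $t>0$ and $t<0$ makes them almost orthogonal.

\subsection{Geometry}
Let $K$ be a large integer, $d_i=K^{2i}$, and
\[
\mathcal C=\Big\{\sum_{i=1}^K\varsigma_id_i:\varsigma_i=\pm1\Big\}.
\]
Fixing the signs $\varsigma_j$, $j>i$, selects an \emph{$i$-block} of $2^i$ points, with centre $x_0=\sum_{j>i}\varsigma_jd_j$. Let $D\geq d_K^{8p}$ be an integer. The \emph{gap} of the block is
\[
\{x\in D^{-1}\Z:|x-x_0|\leq d_i/K\}.
\]
It has $n_i\sim Dd_i/K$ points, and distinct gaps are disjoint. Let $G_i$ be the union of the gaps of the $i$-blocks. With $Y(\ell)=D^{-2}\Z\cap[-\ell,\ell]$, put
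\[
E=\mathcal C\times Y(20d_K^2),\qquad F_i=G_i\times Y(10d_K^2),\qquad F=\bigcup_{i=1}^KF_i.
\]
Every point of $F$ has exactly one edge to each vertical column of $E$.

Set $\epsilon=K^{-1/p}\log K$. The points of $E$ get the mass $\omega=D^{-1/(2(p-1))}$. The points of $F_i$ get the mass $\omega_i$ defined by
\begin{equation}\label{eq:mass}
\omega_i^{1/p}\omega^{1/p'}d_i^{-2}=\epsilon\,2^{-i/p'}n_i^{-1/p}.
\end{equation}
Then $D^{-1}\leq\omega_i\leq D^{-1/4}$. So this is a $(q,\theta)$-configuration with $q=D^{2+\lceil1/(p-1)\rceil}$ and with $\theta$ depending only on $p$.

Call a pair $(f,e)\in F_i\times E$ \emph{inner} if $e_1$ belongs to the block whose gap contains $f_1$. In that case
\begin{equation}\label{eq:inner}
f_1-e_1=-\varsigma_i(e_1)\,d_i\,(1+O(1/K)).
\end{equation}
Consider the matrix $\mathfrak m$ restricted to $\Pi(f-e)=0$. Its inner pairs in $F_i\times E$ give $O(2^i)$ entries in each row and $O(n_i)$ entries in each column. By \eqref{eq:mass} and Schur's test, they form a matrix of norm $O(\epsilon)$.

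For the other pairs in $F_i\times E$, the smallest block containing $e_1$ and the block of $f_1$ is a $j$-block with $j>i$, and $|f_1-e_1|\sim d_j$. For fixed $j$, the entries are smaller by the factor $(d_i/d_j)^2$ and the counts are larger by at most $C2^{j-i}$. The norm is thus $O(\epsilon(2K^{-4})^{j-i})$. In total, the pairs which are not inner contribute $O(\epsilon K^{-3})$. Hence $\mathfrak a\lesssim\epsilon$.

Let $w$ be the weight \eqref{eq:w} of this configuration, and $F_i^*$ the part of $F^*$ coming from $F_i$. By Lemma \ref{lem:test},
\[
\sum_{2^k\sim d_i}R_k1_{E^*}\gtrsim2^i\delta^2d_i^{-2}\quad\text{on }F_i^*.
\]
Since $\#F_i\sim2^{-i}n_i\#E$, the same lemma and \eqref{eq:mass} give
\[
\int_{F_i^*}\Big(\sum_{2^k\sim d_i}R_k1_{E^*}\Big)^pw\gtrsim\epsilon^pw(E^*).
\]
Summing over $i$ for $M_\gamma$, and using a single $i$ for $R_k^{w,a}$, we obtain
\begin{equation}\label{eq:low2}
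\|M_\gamma\|_{p,w}\gtrsim\epsilon K^{1/p}=\log K,\qquad[w]_{\cW_p^a(\gamma)}\gtrsim\epsilon(\log q)^a.
\end{equation}

\subsection{Cancellation}
Give each point of $\mathcal C$ and of $E$ the measure $1$, and each point of $G_i$ and of $F_i$ the measure $2^i/n_i$.

\begin{lem}\label{lem:arith}
For $\eta\in\R$, define $B_i:\ell^2(\mathcal C)\to\ell^2(G_i)$ by
\[
B_ih(x)=2^{-i}\sum_y\varsigma_i(y)\exp(2\ii\eta xy)h(y),
\]
where $y$ runs over the block whose gap contains $x$. Then $\sum_i\|B_ih\|^2\lesssim K^{1/2}\|h\|^2$, uniformly in $\eta$.
\end{lem}

\begin{proof}
Clearly $\|B_i\|\leq1$. Put
\[
\psi_j(u)=|\sin(2\eta ud_j)|\prod_{l<j}|\cos(2\eta ud_l)|.
\]
Then $\sum_j\psi_j^2\leq1$, by telescoping. For $j<i$, the operator $B_iB_j^*$ is a direct sum over the $i$-blocks. Carrying out the sum over the signs $\varsigma_1,\dots,\varsigma_j$ gives
\[
|B_iB_j^*g(x)|\leq\operatorname*{avg}_{x'}\ \psi_j(x-x')|g(x')|.
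\]
Here $x'$ runs over the $2^{i-j}n_j$ points in the gaps of the $j$-blocks contained in the block of $x$. The ranges of $x$ and of $x'$ both have total measure $2^i$. So the squared Hilbert--Schmidt norm of each summand is at most $\operatorname{avg}_{x'}\operatorname{avg}_x\psi_j(x-x')^2$.

For fixed $x'$, the differences $x-x'$ are $n_i$ distinct points of
\[
\Omega_i=\{u\in D^{-1}\Z:\ \big||u|-d_i\big|\leq2d_i/K\}.
\]
This set does not depend on $j$ and has $O(n_i)$ elements. Hence
\[
\sum_{j<i}\|B_iB_j^*\|^2\lesssim\sum_{j<i}\operatorname*{avg}_{u\in\Omega_i}\psi_j(u)^2\leq1.
\]
The best constant in the lemma is the norm of the block matrix $(B_iB_j^*)_{i,j}$. It is at most $1+(\sum_{i\neq j}\|B_iB_j^*\|^2)^{1/2}\lesssim K^{1/2}$.
\end{proof}

\begin{prop}\label{prop:H}
We have $\|H_\gamma\|_{p,w}\lesssim1$, uniformly in $K$ and $D$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:real}, it is enough to show $\|\mathbf H_\gamma\|\lesssim1$.

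\emph{Step 1: reduction to a model operator.} By Lemma \ref{lem:matrix} and the matrix bounds above, all entries other than the inner edges contribute $O(1)$. Let $\Lambda$ be a small positive power of $K$, chosen at the end. Replace $V$ by $V1_{Q(0,\Lambda\delta)}$ in the inner edges. This costs $O(\epsilon\Lambda^{-c})$ on each $F_i$, hence $O(\epsilon K^{1/p}\Lambda^{-c})$ in total.

Put $\ell=\Lambda^2\delta^2$ and $I=[-\ell,\ell]$. Consider an inner edge in $F_i\times E$ with $t=f_1-e_1$, and use coordinates centred at $e$ and at $f$. Only curve parameters $t+u$ with $|u|\leq2\Lambda\delta$ contribute. Substitute $v=2tu+u^2$, that is,
\[
u=\zeta_t(v):=\sgn(t)\sqrt{t^2+v}-t.
\]
Between the two cubes, $H_\gamma$ then agrees with $\ell d_i^{-2}X_t$, where $X_t$ acts on functions on $\R\times I$ by
\[
X_th(z)=\sgn(t)\fint_Ih\big(z_1-\zeta_t(z_2-y),y\big)\frac{d_i^2}{t^2+z_2-y}\ud y.
\]
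Define $\cT=(\cT_i)_{i=1}^K$ by
\[
(\cT_ih)_f=2^{-i}\sum_{e:\ (f,e)\text{ is an inner edge}}X_{f_1-e_1}h_e,\qquad f\in F_i.
\]
We regard $\cT$ as an operator from $L^p(E\times\R\times I)$ to $L^p(F\times\R\times I)$. Since $V\leq1$, \eqref{eq:mass} gives
\begin{equation}\label{eq:red}
\|\mathbf H_\gamma\|\lesssim1+\epsilon K^{1/p}\Lambda^{-c}+\epsilon\Lambda^2\|\cT\|_p.
\end{equation}
The scalar matrix with entries $2^{-i}$ on the inner edges of $F_i\times E$ has norm at most $1$ on every $\ell^p$. So each $\cT_i$ is bounded, and
\begin{equation}\label{eq:ends}
\|\cT\|_1\lesssim K,\qquad\|\cT\|_\infty\lesssim1.
\end{equation}

\emph{Step 2: the bound $\|\cT\|_2\lesssim K^{1/4}$.} A change of size $O(1/K)$ in every $X_t$ changes $\|\cT\|_2$ by $O(K^{-1/2})$. By \eqref{eq:inner}, we may therefore drop the last factor in the definition of $X_t$. We may also extend all vertical columns to $D^{-2}\Z$, which only increases the norm.

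Take the Fourier transform in $z_1$ and fix the frequency $\xi$. Then $X_t$ becomes the following operator on $L^2(I)$:
\[
X_t^\xi g(z)=\sgn(t)\fint_I\exp\big(-\ii\xi\zeta_t(z-y)\big)g(y)\ud y.
\]
On $[-2\ell,2\ell]$ we have $|\zeta_t|\lesssim\ell/d_i$, $|\zeta_t'|\sim1/d_i$ and $|\zeta_t''|\lesssim d_i^{-3}$. Call $i$ \emph{fast} if $|\xi|\ell\geq Kd_i$, and \emph{slow} if $|\xi|\ell\leq d_i/K$. At most one index is neither, and it contributes $O(1)$.

Let $j<i$ be fast, and let $|t|\sim d_i$, $|t'|\sim d_j$. Up to sign, the kernel of $X_t^\xi(X_{t'}^\xi)^*$ with respect to the normalized measure on $I$ is
\[
\fint_I\exp\big(\ii\xi(\zeta_{t'}(z'-y)-\zeta_t(z-y))\big)\ud y.
\]
The first derivative of the phase has modulus $\sim|\xi|/d_j$, and the second is $O(|\xi|d_j^{-3})$. One integration by parts bounds the kernel by $O(d_j/(|\xi|\ell))=O(1/K)$. Thus $\|\cT_i\cT_j^*\|\lesssim1/K$ at this frequency. The fast indices together therefore have norm $O(1)$.

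For slow $i$, we may replace the exponential by $1$, with error $O(1/K)$. Then $\cT_i$ is the tensor product of the averaging operator on $I$ and the operator
\[
h\mapsto-2^{-i}\sum_y\varsigma_i(y)\,h\big(y,x_2-(x-y)^2\big),\qquad(x,x_2)\in G_i\times D^{-2}\Z,
\]
where $y$ runs over the block of $x$. Take the Fourier transform in $x_2$, with frequency $\eta$, and remove the unimodular factors $\exp(-\ii\eta x^2)$ and $\exp(-\ii\eta y^2)$. What remains is $-B_i$. By Lemma \ref{lem:arith}, the slow indices together have norm $O(K^{1/4})$. These bounds are uniform in $\xi$, so Step 2 is complete.

\emph{Step 3: interpolation.} Interpolating Step 2 with \eqref{eq:ends} gives $\|\cT\|_p\lesssim K^{1/p-c_1}$, where $c_1=\frac12\min(1/p,1/p')$. Choose $\Lambda=K^{c_1/4}$. Then \eqref{eq:red} becomes $\|\mathbf H_\gamma\|\lesssim1+K^{-c}\log K\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HMW}(2) and of Theorem \ref{thm:sharp}(2), (3)]
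First take $D=\lceil d_K^{8p}\rceil$, so that $\log q\sim K\log K$. For $a<1/p$, Proposition \ref{prop:real} gives
\[
[w]_{\cW_p^a(\pm\gamma)}\lesssim1+K^{a-1/p}(\log K)^{a+1}\lesssim1.
\]
Glue these weights as $K\to\infty$. The result lies in $A_p^\gamma$ and in $\cW_p^a(\gamma)$ for all $a<1/p$. The operator $H_\gamma$ is bounded by Proposition \ref{prop:H} and Lemma \ref{lem:glue}, while $M_\gamma$ is unbounded by \eqref{eq:low2}. This proves Theorem \ref{thm:HMW}(2) and Theorem \ref{thm:sharp}(2).

Next take $D\geq\exp(\exp K)$ and glue again. The glued weight is still in $A_p^\gamma$, and $H_\gamma$ is still bounded. Now $\epsilon(\log q)^a\to\infty$ for every $a>0$. So \eqref{eq:low2} proves Theorem \ref{thm:sharp}(3).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bl} S. Bloom, \emph{A commutator theorem and weighted BMO}, Trans. Amer. Math. Soc. 292 (1985), 103--122.
\bibitem{BGLW} T. Bongers, Z. Guo, J. Li and B. D. Wick, \emph{Commutators of Hilbert transforms along monomial curves}, Studia Math. 257 (2021), 295--311.
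\bibitem{Ca} H. Cairo, \emph{A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.
\bibitem{CO} L. Cladek and Y. Ou, \emph{Sparse domination of Hilbert transforms along curves}, Math. Res. Lett. 25 (2018), 415--436.
\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976), 611--635.
\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.
\bibitem{DV} J. Duoandikoetxea and L. Vega, \emph{Spherical means and weighted inequalities}, J. London Math. Soc. 53 (1996), 343--353.
\bibitem{FRS} M. Fraccaroli, J. Roos and A. Seeger, \emph{Power weight inequalities for spherical maximal functions}, arXiv:2602.17613.
\bibitem{HSZ} W. Hu, Z. Shi and Y. Zhou, \emph{The Hilbert transform along the parabola fails to be of weak type $(1,1)$}, arXiv:2612.25115.
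\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.
\bibitem{LSU} M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero, \emph{A two weight inequality for the Hilbert transform assuming an energy hypothesis}, J. Funct. Anal. 263 (2012), 305--363.
\bibitem{LLO} A. K. Lerner, E. Lorist and S. Ombrosi, \emph{Bloom weighted bounds for sparse forms associated to commutators}, arXiv:2306.17569.
\bibitem{LMO} K. Li, H. Martikainen and T. Oikari, \emph{Curved commutators in the plane}, Math. Ann. 395 (2026), Paper No. 66.
\bibitem{LZ} K. Li and Y. Zeng, \emph{Curved commutators in higher dimensions}, arXiv:2609.18613.
\bibitem{Mu} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. 165 (1972), 207--226.
\bibitem{Oi} T. Oikari, \emph{On the $L^p$-to-$L^q$ boundedness and compactness of commutators along monomial curves}, arXiv:2304.00621.
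\bibitem{PS} G. Pradolini and O. Salinas, \emph{Commutators of singular integrals on spaces of homogeneous type}, Czechoslovak Math. J. 57 (2007), 75--93.
\bibitem{RS} M. C. Reguera and J. Scurry, \emph{On joint estimates for maximal functions and singular integrals in weighted spaces}, arXiv:1109.2027.
\bibitem{Se} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. 308 (1988), 259--272.
\bibitem{SW} E. M. Stein and S. Wainger, \emph{Problems in harmonic analysis related to curvature}, Bull. Amer. Math. Soc. 84 (1978), 1239--1295.
\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer, 1989.
\bibitem{Wa} D. K. Watson, \emph{Vector-valued inequalities, factorization, and extrapolation for a family of rough operators}, J. Funct. Anal. 121 (1994), 389--415.
\end{thebibliography}
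\end{document}
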